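\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[ruled]{algorithm2e}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wm}{\ensuremath{st}\textnormal{-\textsc{WMConn}}}
\newcommand{\conn}{\ensuremath{st}\textnormal{-\textsc{Conn}}\ensuremath{(\Gamma)}}
\newcommand{\Path}{\textnormal{\textsc{Path}}}
\newcommand{\Conj}{\textnormal{\textsc{And}}}
\newcommand{\Gate}{\textnormal{\textsc{Gate}}}
\newcommand{\Switch}{\textnormal{\textsc{Switch}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{Weighted Matching Reconfiguration is PSPACE-complete,\\
and a Dichotomy for Locally Constrained Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

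\begin{document}
\maketitle

\begin{abstract}
Can one matching be turned into another by adding and removing single edges,
without its weight ever dropping below a threshold? For unit weights this
question is in P, even for degree-constrained subgraphs, and Ito et al.\
conjectured that it stays in P for weighted matchings. We show that it is
PSPACE-complete, already on bipartite graphs of maximum degree three with any
two distinct weights. The construction also gives PSPACE-completeness for
reconfiguring maximum-weight matchings of general graphs, and common bases of
two graphic matroids, by exchanges. We then determine which vertex constraints
can be added to degree bounds when there is no threshold. Reconfiguration is
in P if every component of every constraint is a well-graded delta-matroid,
and it is PSPACE-complete in all other cases.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two solutions of a combinatorial
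problem, and we look for a sequence of small changes that leads from one to
the other through feasible solutions. Many such problems are
PSPACE-complete~\cite{Heuvel}. Matchings are a basic exception. Ito et
al.~\cite{Ito11} gave a polynomial-time algorithm for reconfiguring matchings
subject to a lower bound on their size, and M\"uhlenthaler~\cite{Mue} extended
this to subgraphs in which the degree of each vertex $v$ lies between given
bounds $a(v)$ and $b(v)$. In optimization, matching algorithms extend much
further, to edge weights and to matroidal constraints at the vertices. It is
natural to ask how much of this theory carries over to reconfiguration.

We begin with weights. Among the open problems of~\cite{Ito11} is the
conjecture that the following problem can be solved in polynomial time.

\begin{definition}{(\wm)}
\mbox{}\newline
\emph{INSTANCE:} A graph with positive integer edge weights, a threshold $k$,
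and matchings $M$, $N$ of weight at least $k$.
\newline
\emph{QUESTION:} Is there a sequence of matchings from $M$ to $N$, all of
weight at least $k$, in which consecutive members differ by the addition or
removal of one edge?
\end{definition}

Our first result refutes the conjecture, unless P${}={}$PSPACE.

\begin{restatable}{theorem}{thmweighted}\label{thm:weighted}
For any two integers $0<\alpha<\beta$, the problem \wm{} is PSPACE-complete on
bipartite graphs of maximum degree three with all weights in
$\{\alpha,\beta\}$.
\end{restatable}

An \emph{exchange} replaces one element of a solution by another in a single
step. Our construction settles two further problems under this rule.

\begin{restatable}{theorem}{thmexchange}\label{thm:exchange}
It is PSPACE-complete to decide whether two given solutions are connected by
exchanges, when the solutions are
\begin{enumerate}
\item the maximum-weight matchings of a graph with weights in $\{1,2\}$, or
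\item the common bases of two graphic matroids.
\end{enumerate}
\end{restatable}

We then turn to the conditions at the vertices. A \emph{constraint} is any
family of subsets of a finite ground set. Let $\Gamma$ be a finite set of
constraints.

\begin{definition}{(\conn)}
\mbox{}\newline
\emph{INSTANCE:} A simple graph $G=(V,E)$; for each vertex a constraint on its
incident edges, which is either a pair of degree bounds or a copy of a member
of $\Gamma$; edge sets $M$, $N$ that satisfy all constraints.
\newline
\emph{QUESTION:} Can $N$ be reached from $M$ by adding and removing single
edges so that all constraints hold throughout?
\end{definition}

For $\Gamma=\emptyset$ this is the problem of~\cite{Mue} without its size
bound. We classify it for every $\Gamma$. The terms in the statement are
defined in Section~\ref{sec:notation}.

\begin{restatable}{theorem}{thmdichotomy}\label{thm:dichotomy}
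If every component of every member of $\Gamma$ is a well-graded delta-matroid,
then \conn{} is in P. Otherwise it is PSPACE-complete.
\end{restatable}

The criterion amounts to excluding four patterns on three elements. One of
them says that a vertex takes at least one of $e,f$ and at most two of
$e,f,g$. So even nested degree bounds make reconfiguration PSPACE-complete.

The hardness result closest to Theorem~\ref{thm:weighted} is that of Bonamy et
al.~\cite{Bonamy} for perfect matchings, where a move switches an alternating
$4$-cycle. There the moves are local by definition, while we have to enforce
locality by one global inequality. Like them, we reduce from the constraint
logic of Hearn and Demaine~\cite{HD}. The first problem of
Theorem~\ref{thm:exchange} was shown to be in P for bipartite graphs by Ito,
Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{Ito19}. For common bases,
Kobayashi, Mahara and Schwarcz~\cite{KMS} proved an exponential query lower
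bound, which concerns matroids given by oracles.

The dichotomy of Gopalan et al.~\cite{GKMP} for Boolean formulas (see
also~\cite{Schw}) lets a variable occur arbitrarily often, and degree bounds
lie on its hard side. In Theorem~\ref{thm:dichotomy} each variable is an edge
and occurs twice. For deciding whether a solution exists, the role of
delta-matroids in this setting is known from Feder~\cite{Feder} and from
Kazda, Kolmogorov and Rol\'inek~\cite{KKR}. Our algorithm builds on the fixed
subgraphs of~\cite{Mue} and on the use of shortest paths in an exchange graph
by Hanaka et al.~\cite{Hanaka}, who reconfigure sequences of disjoint matroid
bases.

\section{Notation}\label{sec:notation}

Graphs are simple unless stated otherwise, and subgraphs are identified with
their edge sets. We write $I(v)$ for the set of edges at $v$, and
$M[v]=M\cap I(v)$. A \emph{hole} of a matching $M$ is a vertex that it does
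not cover. If $zx\in M$ and the hole $x'$ is adjacent to $z$, then passing to
$M-zx+zx'$ is a \emph{slide at $z$}. It moves the hole from $x'$ to $x$.

To \emph{flip} an element $e$ in a set $X$ is to pass to $X^e=X\sd\{e\}$,
where $\sd$ is the symmetric difference. We write $X^{ef}$ for $(X^e)^f$, and
so on. Two members of a constraint $\F$ are adjacent if they differ by one
flip. This defines the paths and the \emph{components} of $\F$. A path is
\emph{monotone} if it flips no element twice. A family $\D$ is
\emph{well-graded}~\cite{DF} if any two members are joined by a monotone path
in $\D$. It is a \emph{delta-matroid}~\cite{Bouchet} if
\begin{itemize}
\item[($\Delta$)] for all $X,Y\in\D$ and $e\in X\sd Y$, we have $X^e\in\D$, or
$X^{ef}\in\D$ for some $f\in (X\sd Y)-e$.
\end{itemize}

An element $e$ is \emph{free} at $X\in\F$ if $X^e\in\F$, and \emph{blocked}
otherwise. A \emph{helper} of a blocked element $e$ at $X$ is an element $f$
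with $X^f,X^{ef}\in\F$. In particular, helpers are free. We call $\F$
\emph{stepwise} if the following holds for all $X,Y$ in a common component:
\begin{itemize}
\item[(S)] every $e\in X\sd Y$ that is blocked at $X$ has a helper at $X$ that
belongs to $X\sd Y$.
\end{itemize}
A constraint is stepwise if and only if its components are well-graded
delta-matroids. Indeed, (S) implies ($\Delta$), and for $X\ne Y$ it provides a
free element of $X\sd Y$, from which a monotone path is built by induction.
Conversely, if $e$ is blocked, then ($\Delta$) gives a member $X^{ef}$, and a
monotone path from $X$ to $X^{ef}$ must pass through $X^f$.

Degree bounds $a\le|X|\le b$ are stepwise. For $a=b$ the components are
singletons. For $a<b$, a blocked addition is helped by any element of $X-Y$,
and a blocked removal by any element of $Y-X$. The independent sets and the
spanning sets of a matroid are further examples.

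All problems in Theorems~\ref{thm:weighted}--\ref{thm:dichotomy} are in PSPACE
by Savitch's theorem, since a sequence can be guessed one step at a time. We
do not mention this again.

\section{Weighted Matching Reconfiguration}\label{sec:weighted}

Removing an edge from a perfect matching of a bipartite graph creates one hole
on each side. If the holes may slide freely, they can switch any alternating
cycle. We therefore use two kinds of barriers, each of which stops the holes
of one side only. The graph is assembled from small pieces, each with barriers
of a single kind, and pieces overlap only if their kinds differ. A hole can
then travel around its own piece, but it cannot pass through a neighboring
one.

\subsection{Conflict Systems}

An \emph{AND/OR graph} is a cubic graph in which the edges at each vertex are
partitioned into \emph{blocks}: a singleton and a pair (AND), or three
singletons (OR). An orientation is \emph{legal} if every vertex has a block
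all of whose edges point to it. Hearn and Demaine~\cite{HD} proved that it is
PSPACE-complete to decide whether two legal orientations are connected by
single edge reversals through legal orientations.

We restate this problem as a \emph{conflict system}. Each edge is a \emph{left
variable}, whose values are its two directions. Each vertex is a \emph{right
variable}, whose values are its blocks. Values of different variables are
regarded as distinct. For each block $B$ at $v$ and each $e\in B$, the value
$B$ \emph{conflicts} with the direction of $e$ that points away from $v$. We
use the following properties.
\begin{itemize}
\item[(C1)] Each variable has two or three values, and each value is in one or
two conflicts.
\item[(C2)] Each conflict involves a left and a right variable, and any two
variables have at most one conflict between their values.
\end{itemize}
An \emph{assignment} selects one value for each variable so that no two
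selected values conflict. Two assignments are adjacent if they differ in one
variable.

\begin{proposition}\label{prop:conflict}
It is PSPACE-hard to decide whether two assignments of a conflict system are
connected. Two assignments that differ in at most two variables are always
connected.
\end{proposition}

\begin{proof}
The left values of an assignment form a legal orientation. The assignments
that belong to a given legal orientation form a non-empty connected set,
because the blocks can be chosen independently. If two legal orientations
differ in the edge $e$, then each end of $e$ has an inward block that avoids
$e$. So one choice of blocks serves both orientations. Hence two assignments
are connected if and only if their orientations are.

Now let two assignments differ exactly in the variables $i$ and $j$. Changing
$i$ first, or $j$ first, can only create a conflict between $i$ and $j$. By
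(C2) this happens for at most one of the two orders.
\end{proof}

\subsection{The Graph}\label{sec:graph}

Fix a conflict system. For each variable $i$ we build a graph $\Theta_i$. It
has a path $P_a=z_0z_1\cdots z_{29}$ for each value $a$ of $i$. These paths
have the same ends $z_0$ and $z_{29}$, the \emph{hubs}, and are otherwise
disjoint. Vertices of even index belong to the side $L$, the others to the
side $R$. Each path consists of three \emph{segments} $z_s\cdots z_{s+9}$,
where $s\in\{0,10,20\}$, and two \emph{links} $z_9z_{10}$ and $z_{19}z_{20}$.
In each segment two vertices are \emph{heavy}:
\[
z_{s+3},\,z_{s+5}\in R\quad\text{if $i$ is a left variable},\qquad
z_{s+4},\,z_{s+6}\in L\quad\text{if $i$ is a right variable}.
\]
All other vertices are \emph{light}.

For each conflict between values $a$ and $b$, we identify a link of $P_a$ with
a link of $P_b$, respecting the sides; see Figure~\ref{fig:graph}. By (C1) we
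can do this using each link at most once. The identified edges are
\emph{shared}, and all others are \emph{private}. The resulting graph $G$ is
bipartite, has maximum degree three, and satisfies $|L|=|R|=:n$. Heavy
vertices have degree two and are pairwise non-adjacent.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.7cm,
  lv/.style={draw,circle,inner sep=2.2pt,fill=white},
  rv/.style={draw,rectangle,inner sep=2.8pt,fill=white}]
\draw (-2,1)--(-1,0)--(-2,-1) (9,1)--(1,1)--(0,0)--(1,-1)--(9,-1);
\draw[ultra thick] (-1,0)--(0,0);
\foreach \y in {-1,1}{
  \draw[dashed] (-2.8,\y)--(-2,\y) (9,\y)--(9.8,\y);
  \foreach \x in {-2,2,4,6,8}{\node[lv] at (\x,\y){};}
  \foreach \x in {1,3,5,7,9}{\node[rv] at (\x,\y){};}}
\node[rv] at (-1,0){}; \node[lv] at (0,0){};
\foreach \x in {3,5}{\node[rv,fill=black] at (\x,1){};}
\foreach \x in {4,6}{\node[lv,fill=black] at (\x,-1){};}
\node[right] at (9.9,1){left}; \node[right] at (9.9,-1){right};
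\end{tikzpicture}
\caption{A shared edge (bold) and the segments that follow it. Circles belong
to $L$, squares belong to $R$, and heavy vertices are black.}
\label{fig:graph}
\end{figure}

The graph $\Theta_i$ has exactly one perfect matching for each value $a$. It
uses $z_0z_1,z_2z_3,\dots,z_{28}z_{29}$ on $P_a$, and
$z_1z_2,\dots,z_{27}z_{28}$ on the other paths. Thus it contains the links of
all paths except $P_a$. For an assignment $\sigma$, take the union of the
corresponding matchings of all $\Theta_i$, and delete the shared edges that
lie on a selected path. No shared edge lies on two selected paths, so the
result is a perfect matching $M_\sigma$ of $G$.

\begin{lemma}\label{lem:tour}
Let the assignments $\sigma$ and $\tau$ differ exactly in the variable $i$.
Let $y$ be the hub of $\Theta_i$ in $R$ if $i$ is a left variable, and the hub
in $L$ otherwise. Then $M_\tau$ is obtained from $M_\sigma$ by removing the
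edge at $y$, performing slides at vertices of $\Theta_i$ on the side of $y$,
and adding an edge at $y$. Each intermediate matching has two holes, both
light, and one of them is $y$.
\end{lemma}

\begin{proof}
No value that conflicts with $\sigma(i)$ or $\tau(i)$ is selected. Hence
$M_\sigma\sd M_\tau$ is the cycle $P_{\sigma(i)}\cup P_{\tau(i)}$. Write it as
$y\,x_1w_1x_2w_2\cdots x_r\,y$ with $yx_1\in M_\sigma$. Remove $yx_1$, slide
at $w_1,\dots,w_{r-1}$ in turn, and add $x_ry$. The second hole visits
$x_1,\dots,x_r$. These vertices are light, because the heavy vertices of
$\Theta_i$ lie on the side of $y$.
\end{proof}

We call this sequence a \emph{tour}. The graph $G$ may have perfect matchings
that do not come from assignments. The next lemma shows that they are far from
those that do.

\begin{lemma}\label{lem:two}
Let $i$ be a left and $j$ a right variable. Suppose that a perfect matching
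$M$ agrees with $M_\sigma$ on the private edges of every $\Theta_l$ with
$l\notin\{i,j\}$. Then $M=M_\tau$ for an assignment $\tau$ that is connected
to $\sigma$.
\end{lemma}

\begin{proof}
Call a shared edge $e$ \emph{balanced} if $e\in M$, or if $M$ covers both ends
of $e$ by private edges of the same $\Theta_l$. For this it suffices that, for
one of the two graphs $\Theta_l$ containing $e$, the matching $M$ has both or
neither of the two edges of $\Theta_l$ adjacent to $e$. So every shared edge
is balanced, except perhaps one shared by $\Theta_i$ and $\Theta_j$. By (C2)
there is at most one such edge $e$.

Since $\Theta_i$ has an even number of vertices, an even number of them are
covered by edges of $M$ outside $\Theta_i$. These vertices are ends of shared
edges, and each balanced edge contributes zero or two. So $M$ has both or
neither of the edges of $\Theta_j$ adjacent to $e$, and $e$ is balanced too.

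For each variable $l$, add to $M\cap\Theta_l$ the shared edges of $\Theta_l$
whose ends are covered from outside $\Theta_l$. This gives a perfect matching
of $\Theta_l$ and hence a value $\tau(l)$. The matching $M$ covers the ends of
the links of $P_{\tau(l)}$ by private edges of $\Theta_l$, so no two of these
values conflict. The perfect matchings $M$ and $M_\tau$ have the same private
edges and are therefore equal. Finally, $\tau$ agrees with $\sigma$ outside
$\{i,j\}$, and Proposition~\ref{prop:conflict} applies.
\end{proof}

\subsection{Confining the Holes}

We state the key lemma in a form that serves several reductions. Let $C$ be a
set of heavy vertices, called \emph{checkpoints}, that contains at least one
vertex of each segment. A \emph{state} is a matching that consists of one edge
at each checkpoint. A matching that covers $C$ contains a unique state. We
write $K_\sigma$ for the state of $M_\sigma$. An \emph{extension} of a state
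$K$ is a matching that contains $K$ and has at most two holes. Two states are
related by a \emph{step} if a slide at a checkpoint turns some extension of
one into an extension of the other. Consecutive steps may use unrelated
extensions.

\begin{lemma}\label{lem:confine}
If a sequence of steps leads from $K_\sigma$ to $K_\tau$, then $\sigma$ and
$\tau$ are connected.
\end{lemma}

\begin{proof}
Call the components of $G-C$ \emph{rooms}. A path between two different shared
edges traverses a whole segment, so a room contains at most one shared edge.
Therefore a room meets $\Theta_i$ for at most one left and at most one right
variable $i$.

Call a state of the sequence \emph{closed} if it has a perfect extension, and
\emph{open} otherwise. Each extension of an open state has one hole in $L$ and
one in $R$. We claim that the rooms of these holes do not depend on the
extension. Let $M$ and $M'$ be extensions whose holes in $L$ differ. The hole
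of $M$ in $L$ is an end of a path component of $M\sd M'$, and this path avoids
$C$. If its length were odd, then augmenting $M$ along it would give a perfect
extension. So its length is even, and it ends at the hole of $M'$ in $L$. The
same argument applies to $R$, which proves the claim.

The \emph{scope} of an open state consists of the left variable whose graph
meets the room of the hole in $L$, and the right variable whose graph meets
the room of the hole in $R$. Either variable may be missing.

Consider a step at a checkpoint of $\Theta_i$. If $i$ is a left variable, the
checkpoint lies in $R$. The slide then moves the hole in $L$ between two
vertices of $\Theta_i$, and it does not move the hole in $R$. If $i$ is a
right variable, the same holds with the sides swapped. So if one of the two
states is open, its scope contains $i$, and if both are open, their scopes are
equal. It follows that between two consecutive closed states all steps take
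place in $\Theta_i\cup\Theta_j$, for one left variable $i$ and one right
variable $j$.

Let $M$ and $M'$ be any perfect extensions of two such closed states, or of
the same closed state. Then $M\sd M'$ is a union of cycles that avoid the
checkpoints outside $\Theta_i\cup\Theta_j$. A cycle that contains a private
edge of $\Theta_l$ contains a whole segment of $\Theta_l$, and so a
checkpoint of $\Theta_l$. Hence $M$ and $M'$ agree on the private edges of
$\Theta_l$ for all $l\notin\{i,j\}$. Starting with $M_\sigma$ and ending with
$M_\tau$, we apply Lemma~\ref{lem:two} to the closed states in turn.
\end{proof}

The reason for placing heavy vertices in pairs is the following.

\begin{lemma}\label{lem:twin}
Let the states $K$ and $K'$ differ exactly at the checkpoint $z$, and suppose
that both heavy vertices of the segment of $z$ are checkpoints. If $K$ and
$K'$ have extensions, then they are related by a step.
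\end{lemma}

\begin{proof}
Let $z^*$ be the other heavy vertex of the segment, and let $m$ be the vertex
between $z$ and $z^*$. By symmetry we may assume $zm\in K'$. Then
$zm\notin K$. Also $z^*m\notin K'$, and hence $z^*m\notin K$. So $m$ is a hole
of every extension of $K$, and a slide at $z$ yields an extension of $K'$.
\end{proof}

\subsection{Reconfiguring Weighted Matchings}

In this subsection all heavy vertices are checkpoints.

\thmweighted*

\begin{proof}
We reduce from the problem of Proposition~\ref{prop:conflict}, with given
assignments $\sigma$ and $\tau$. Give weight $\beta$ to the edges of $G$ that
have a heavy end, and weight $\alpha$ to the others. All perfect matchings
have the same weight $W$. A matching with $n-h$ edges and $t$ heavy holes has
weight $W-h\alpha-t(\beta-\alpha)$. Set $k=W-\alpha-\beta$. The matching meets
the threshold if and only if
\begin{equation}\label{eq:budget}
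(h-2)\,\alpha+(t-1)(\beta-\alpha)\le 0 .
\end{equation}
We show that $M_\sigma$ can be reconfigured to $M_\tau$ if and only if
$\sigma$ and $\tau$ are connected.

Suppose that they are connected. Follow the tours of Lemma~\ref{lem:tour}, and
carry out each slide as a removal followed by an addition. At all times
$h\le2$, and only the vertex at which we slide can be a heavy hole. So
\eqref{eq:budget} holds.

Conversely, consider a reconfiguration sequence from $M_\sigma$ to $M_\tau$. A
move changes the set of heavy holes by at most one vertex. The first matching
with $t=2$ would arise by a removal from a matching with $t=1$ and $h\ge1$. It
would have $h\ge2$, contrary to \eqref{eq:budget}. Thus $t\le1$ throughout.

The matchings with $t=0$ have states. Let $M$ and $M'$ be consecutive among
them. If no other matching lies between them, their states are equal.
Otherwise all matchings in between have the same single heavy hole $z$, so the
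two states can differ only at $z$. The matchings in between have $h\le2$ by
\eqref{eq:budget}. Each of $M$ and $M'$ is obtained from one of them by adding
an edge, so $M$ and $M'$ have at most two holes. By Lemma~\ref{lem:twin} their
states are equal or related by a step. Now Lemma~\ref{lem:confine} shows that
$\sigma$ and $\tau$ are connected.
\end{proof}

\thmexchange*

\begin{proof}
For part~1, add to $G$ a vertex $u$ adjacent to all light vertices. Give
weight $2$ to the edges with a heavy end and weight $1$ to the others. The
weight of a matching is its size plus the number of heavy vertices it covers.
So the maximum-weight matchings are those that have $n$ edges and cover all
heavy vertices. They include $M_\sigma$ and $M_\tau$. A tour becomes a
sequence of exchanges between maximum-weight matchings if we add the edge $uy$
to each intermediate matching.

Conversely, the restriction of a maximum-weight matching to $G$ is an
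extension of its state. Heavy vertices must stay covered, so an exchange that
changes the state replaces an edge $zx$ by an edge $zx'$, where $z$ is heavy
and $x'$ is a hole. This is a step, and Lemma~\ref{lem:confine} applies.

For part~2, take a cycle with one edge for each light vertex of $L$, and add
an isolated edge for each heavy vertex of $L$. Replace the edge of each
$v\in L$ by parallel edges labeled with the elements of $I(v)$. A basis of the
graphic matroid of this multigraph misses one light vertex of $L$ and has
exactly one edge at every other vertex of $L$. Define a second matroid from
$R$ in the same way. The common bases are the matchings of $G$ with exactly
two holes, both light.

For a fixed assignment $\sigma$, any two common bases of the form $M_\sigma-e$
differ by one exchange. Take one of them as the source, and a common basis
$M_\tau-e'$ as the target. If $\sigma$ and $\tau$ are connected, the
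intermediate matchings of the tours connect source and target. The converse
follows as in part~1.
\end{proof}

\section{Locally Constrained Subgraph Reconfiguration}

We first show that a constraint which is not stepwise contains one of four
small patterns. We then give the algorithm for stepwise constraints, and
finally prove that each pattern causes hardness. One of the patterns requires
the construction of Section~\ref{sec:weighted}.

\subsection{Obstructions}

The \emph{restriction} of $\F$ at $X\in\F$ to a subset $U$ of the ground set
is $\{Z\subseteq U: X\sd Z\in\F\}$. We write the subsets of an ordered triple
as bit strings. The four \emph{patterns} are
\begin{align*}
\Path&=\{000,100,110,111\}, & \Conj&=\Path\cup\{010\},\\
\Gate&=\Path\cup\{011\}, & \Switch&=\Path\cup\{011,101\}.
\end{align*}
Note that $\Switch(p,q,r)$ holds if and only if $p=1$ or $q=r$.

\begin{lemma}\label{lem:patterns}
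A constraint is stepwise if and only if none of its restrictions is a pattern.
\end{lemma}

\begin{proof}
Each pattern is connected, and it violates (S) for $X=000$ and the third
element. Take $Y=011$ for \Switch{} and $Y=111$ for the others. So a stepwise
constraint has no such restriction.

For the converse, suppose that no restriction of $\F$ is a pattern. This
property passes to restrictions. By induction on the size of the ground set we
may therefore assume:
\begin{itemize}
\item[($*$)] If a path from $X$ to $Y$ leaves some element unflipped, then (S)
holds for $X,Y$, and there is a monotone path from $X$ to $Y$.
\end{itemize}

We first show that the components are well-graded. If not, some shortest path
flips an element twice. A minimal subpath with this property has the form
\[
X,\ X^g,\ X^{ge},\ \dots,\ Y^g,\ Y ,
\]
where only $g$ is flipped twice. Thus $e\in X\sd Y$ and $g\notin X\sd Y$.
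Since the subpath is a shortest path, no monotone path joins $X$ and $Y$. Its
part from $X^{ge}$ to $Y$ does not flip $e$. If $X^e\in\F$, then ($*$) gives a
monotone path from $X^e$ to $Y$, and hence one from $X$ to $Y$. So
$X^e\notin\F$, which means that $g$ is blocked at $X^{ge}$. By ($*$), applied
to $X^{ge}$ and $Y$, there is an $f\in(X\sd Y)-e$ with
$X^{gef},X^{ef}\in\F$. By ($*$) again, a monotone path joins $X^{ef}$ to $Y$.
It could be extended back to $X$ through $X^f$, so $X^f\notin\F$. The
restriction at $X$ to $(g,e,f)$ thus contains \Gate{} and avoids $010$ and
$001$. It is \Gate{} or \Switch, a contradiction.

We now prove (S) by induction on $|X\sd Y|$. Let $e\in X\sd Y$ be blocked at
$X$, and let $g$ be the first element flipped on a monotone path from $X$ to
$Y$. If $g$ is a helper of $e$, we are done. Otherwise $e$ is blocked at
$X^g$, and by induction it has a helper $f\in X^g\sd Y$ there. The restriction
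at $X$ to $(g,f,e)$ contains \Path{} and avoids $001$ and $101$. As it is not
a pattern, it contains both $010$ and $011$. So $f$ is a helper of $e$ at $X$.
\end{proof}

\subsection{Stepwise Constraints}

Our algorithm flips edges of $M\sd N$ for as long as it can. When it is stuck,
it performs the same flips on $M$ and on $N$ until an edge of $M\sd N$ becomes
available. The following lemma is the reason why $N$ can imitate $M$.

\begin{lemma}\label{lem:local}
Let $\D$ be a component of a stepwise constraint and let $X\in\D$. Let $B$ be
a set of elements blocked at $X$, let $A$ be the set of all their helpers at
$X$, and put
\[
\varphi(Y)=|(X\sd Y)\cap B|-|(X\sd Y)\cap A| .
\]
Then the following hold for every $Y\in\D$.
\begin{enumerate}
\item $\varphi(Y)\le0$.
\item If $\varphi(Y)=0$ and $X\sd Y\subseteq A\cup B$, then every
$g\notin X\sd Y$ that is free at $X$ is free at $Y$.
\end{enumerate}
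\end{lemma}

\begin{proof}
The sets $A$ and $B$ are disjoint. For part~1, choose a counterexample $Y$
with $|X\sd Y|$ minimum. Then $X\sd Y$ meets $B$, and by (S) it contains some
$f\in A$. Flipping $f$ in $Y$ increases $\varphi$ by one, and a second flip
decreases it by at most one. So ($\Delta$), applied to $Y$, $X$ and $f$, gives
a counterexample closer to $X$.

For part~2, let $c=\varphi(X^g)$. Since $g\notin B$, we have $c\in\{0,-1\}$.
For $Q\subseteq X\sd Y$,
\[
\varphi(Y^g\sd Q)=c-|Q\cap B|+|Q\cap A| .
\]
Choose a smallest such $Q$ for which $U=Y^g\sd Q$ belongs to $\D$ and
$\varphi(U)\ge c$. This is possible because $Q=X\sd Y$ gives $U=X^g$.

Suppose that $e\in Q\cap B$. By ($\Delta$), applied to $U$, $Y$ and $e$, the
family $\D$ contains $U^e$, or $U^{ef}$ for some $f\in Q-e$, or $U^{eg}$. The
first two cases contradict the choice of $Q$. The third contradicts part~1,
since $\varphi(U^{eg})=\varphi(U)+1-c\ge1$.

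Hence $Q\subseteq A$. Part~1 gives $c+|Q|\le0$, so $|Q|\le1$. If $Q$ is empty,
then $Y^g\in\D$. If $Q=\{f\}$, then $Y^{gf}\in\D$, and (S) gives $Y^g\in\D$ or
$Y^f\in\D$. The latter is impossible because $\varphi(Y^f)=1$.
\end{proof}

For the rest of this subsection, let $G=(V,E)$ be any simple graph with a
stepwise constraint $\F_v$ on $I(v)$ at each vertex $v$. A \emph{solution} is
a set $M\subseteq E$ with $M[v]\in\F_v$ for all $v$. Solutions $M$ and $N$ are
\emph{compatible} if $M[v]$ and $N[v]$ lie in the same component of $\F_v$ for
all $v$. This is necessary for $M$ to be reconfigurable to $N$, and it is
preserved when either of them is reconfigured.

An edge $uv$ is \emph{free in $M$} if it is free at both $M[u]$ and $M[v]$.
Let $H(M)$ be the digraph on $E$ that has an arc from $e$ to $f$ whenever, for
some end $v$ of $e$, the edge $e$ is blocked at $M[v]$ and $f$ is one of its
helpers there. Let $d(M,N)$ be the length of a shortest path in $H(M)$ from
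$M\sd N$ to an edge that is free in $M$, or $\infty$ if there is no such path.

\begin{lemma}\label{lem:progress}
Let $M\neq N$ be compatible solutions and let $d=d(M,N)$.
\begin{enumerate}
\item If $d=\infty$, then $M$ cannot be reconfigured to $N$.
\item If $0<d<\infty$ and $g$ is the free edge at the end of a shortest path,
then $g$ is also free in $N$, and $d(M^g,N^g)<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=M\sd N$. For part~1, let $S\supseteq Z$ be the set of edges reachable
from $Z$ in $H(M)$. Suppose that a sequence starting at $M$ flips an edge of
$S$. Let $e$ be the first such edge, and let $M'$ be the solution just after
that flip. The edge $e$ is blocked at $M[v]$ for one of its ends $v$. By (S),
$M[v]\sd M'[v]$ contains a helper of $e$. This helper belongs to $S$ and was
flipped before $e$, a contradiction.

For part~2, note that no edge of $Z$ is free in $M$. In particular
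$g\notin Z$. Let $B_v$ be the set of edges of $Z\cap I(v)$ that are blocked at
$M[v]$, and let $A_v$ be the set of their helpers there. An edge of $Z$ lies
in $B_v$ for at least one of its ends, and hence in $A_v$ for at most one.
With part~1 of Lemma~\ref{lem:local} we get
\[
|Z|\le\sum_{v\in V}|B_v|\le\sum_{v\in V}|Z\cap A_v|\le|Z| .
\]
So $|B_v|=|Z\cap A_v|$ for every $v$, and each edge of $Z$ lies in $B_v$ for
one end $v$ and in $A_u$ for the other end $u$. Part~2 of
Lemma~\ref{lem:local} therefore applies to $M[v]$ and $N[v]$ at both ends $v$
of $g$. It shows that $g$ is free in $N$.

Let $e_0,\dots,e_d=g$ be the shortest path, and let $v_i$ be the vertex at
which $e_{i+1}$ helps $e_i$. We claim that $e_0,\dots,e_{d-1}$ is a path in
$H(M^g)$. Let $i\le d-2$ and $X=M[v_i]$. The arc from $e_i$ to $e_{i+1}$ is
unaffected unless $g\in I(v_i)$. In that case $g$ is free at $X$, but it is
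not a helper of $e_i$, because the path is shortest. So $e_i$ is blocked at
$X^g$. By (S), applied to $X^g$ and $X^{e_ie_{i+1}}$, one of $g$ and $e_{i+1}$
is a helper of $e_i$ at $X^g$. It is not $g$, since $X^{e_i}\notin\F_{v_i}$.
This proves the claim.

It remains to show that $e_{d-1}$ is free in $M^g$. It is free at
$M^g[v_{d-1}]$ because $g$ was its helper. In $M$, the edge $e_{d-1}$ is
itself a helper at one of its ends $u$. For $d\ge2$ this end is $v_{d-2}$, and
for $d=1$ it is given by the counting argument above. So $e_{d-1}$ is free at
$M[u]$, and therefore $u\ne v_{d-1}$. Since $G$ is simple, $g$ is not incident
with $u$. Hence $e_{d-1}$ is still free at $M^g[u]$. As $M^g\sd N^g=Z$, we
conclude that $d(M^g,N^g)<d$.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsc{StepwiseReconfiguration}}\label{alg:main}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
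\Input{Simple graph with stepwise constraints, solutions $M$ and $N$}
\Output{Whether $M$ can be reconfigured to $N$}
\lIf{$M$ and $N$ are not compatible}{\Return \textsc{No}}
\While{$M\neq N$}{
  \lIf{$d(M,N)=\infty$}{\Return \textsc{No}}
  $g\longleftarrow$ the end of a shortest path in $H(M)$ from $M\sd N$ to a
  free edge\;
  \eIf{$d(M,N)=0$}{$M\longleftarrow M^g$\;}
  {$M\longleftarrow M^g$;\quad $N\longleftarrow N^g$\;}
}
\Return \textsc{Yes}\;
\end{algorithm}

\begin{lemma}\label{lem:algorithm}
Algorithm~\ref{alg:main} is correct and runs in polynomial time, given
membership tests for the constraints. For a positive instance it yields a
sequence of at most $2|E|\cdot|M\sd N|$ flips.
\end{lemma}

\begin{proof}
To test compatibility at $v$, start from $M[v]$ and repeatedly flip a free
element in which the current set differs from $N[v]$. By (S) this reaches
$N[v]$ if and only if the two sets lie in one component.

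By Lemma~\ref{lem:progress} all flips in the loop are feasible. Flips are
reversible, so they do not change the answer, and the same lemma justifies the
answer \textsc{No}. Each iteration either shrinks $M\sd N$, or preserves it
and decreases $d(M,N)$, which is less than $|E|$. So there are at most
$|E|\cdot|M\sd N|$ iterations. The flips of $M$, followed by those of $N$ in
reverse order, form the sequence.
\end{proof}

\subsection{Hardness of the Patterns}

It is convenient to allow negations. For a pattern $T$, a \emph{$T$-network}
has Boolean variables, called \emph{bits}, and two kinds of constraints on
literals of distinct bits. A \emph{$T$-constraint} has the form
$T(\ell_1,\ell_2,\ell_3)$. A \emph{counting constraint} requires that at least
a given number of its literals are true. By negating the literals it can
express ``at most'' instead. Each bit occurs in one or two constraints. No bit
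occurs in two $T$-constraints, except that two \Switch-constraints may have
the same bit in their second position.

\begin{lemma}\label{lem:network}
Suppose that the pattern $T$ is a restriction of some $\F\in\Gamma$. Then
deciding whether two solutions of a $T$-network are connected by flips reduces
to \conn{} in polynomial time.
\end{lemma}

\begin{proof}
Let $T$ be the restriction at $X$ to $(e_1,e_2,e_3)$. Consider a vertex with
constraint $\F$ whose other edges are fixed as in $X$, by ending them at
leaves with equal degree bounds. This vertex imposes
$T(\ell_1,\ell_2,\ell_3)$, where $\ell_i$ is the bit of $e_i$, negated if
$e_i\in X$. We first give these signs to all $T$-constraints. A
\Switch-constraint does not change when its last two literals are both
negated, so we can correct its second sign. Any other wrong sign belongs to a
bit that occurs in only one $T$-constraint. We correct it by negating that bit
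throughout the network.

Next we replace each literal $\ell$ in a counting constraint by a new bit $y$.
If $\ell=\neg x$, we add the constraint $x+y\le1$. If $\ell=x$, we add another
bit $y'$ and the constraints $x+y'\ge1$ and $y'+y\le1$. In both cases
$y\le\ell$, so new solutions restrict to old solutions. The extensions of an
old solution form a non-empty connected set: from any of them we reach the one
with $y'=\neg x$ and $y=\ell$ by first lowering bits $y'$ and then raising
bits $y$. If two old solutions differ only in $x$, then the same values of the
new bits extend both. Namely, take $y=0$ and $y'=1$ for the literals of $x$,
and the values just described for all other literals. Hence the replacement
preserves connectivity.

Now make each constraint a vertex and each bit an edge. A bit that occurs only
once ends at a new leaf with bounds $0$ and $1$. No two constraints have two
bits in common, so the graph is simple. Every constraint other than a
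$T$-constraint is a degree bound.
\end{proof}

For the first three patterns we simulate conflict systems directly. The
patterns \Path{} and \Conj{} act like the AND vertex of~\cite{HD}. For \Gate{}
we use the familiar rule for mutual exclusion: raise your own flag first, then
inspect the flags of your rivals.

\begin{lemma}\label{lem:three}
For $T\in\{\Path,\Conj,\Gate\}$ it is PSPACE-hard to decide whether two
solutions of a $T$-network are connected.
\end{lemma}

\begin{proof}
Take a conflict system. Each value will have a bit that says whether it is
\emph{active}, and a counting constraint requires each variable to have an
active value. For each assignment $\sigma$ we define a solution $s_\sigma$
whose active values are those of $\sigma$. We verify two properties:
\begin{itemize}
\item[(i)] no solution reachable from $s_\sigma$ has two conflicting active
values;
\item[(ii)] if $\sigma$ and $\tau$ are adjacent, then $s_\sigma$ and $s_\tau$
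are connected.
\end{itemize}
By (i), the assignments made of the active values of a reachable solution form
a non-empty connected set. For adjacent solutions one of these sets contains
the other. Together with (ii), this shows that $s_\sigma$ and $s_\tau$ are
connected if and only if $\sigma$ and $\tau$ are.

\paragraph{Case $T\in\{\Path,\Conj\}$.}
Each value $a$ gets a constraint $T(p_a,q_a,r_a)$ and is active if $r_a=1$.
Allot a different one of the bits $p_a,q_a$ to each conflict of $a$. For each
conflict, at most one of its two bits may be $1$. In $s_\sigma$ the selected
values have the triple $111$ and the others have $000$. Property (i) holds
because $r_a=1$ implies $p_a=q_a=1$. For (ii), take the new value from $000$
to $111$ along \Path, and then take the old value back to $000$.

\paragraph{Case $T=\Gate$.}
Let $b_1,\dots,b_m$ be the values that conflict with $a$, where $m\le2$. For
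each such $b$ the value $a$ gets a constraint $\Gate(p_{ab},q_{ab},r_{ab})$.
If $m=2$, we require $q_{ab_2}\le r_{ab_1}$, which is a counting constraint.
The \emph{flag} of $a$ is $q_{ab_1}$, and $a$ is active if $r_{ab_m}=1$. For
each value $b$, at most one among the flag of $b$ and the bits $p_{ab}$ may be
$1$, where $a$ ranges over the values that conflict with $b$. In $s_\sigma$
all triples of selected values are $011$ and the others are $000$.

In \Gate{} the third bit never exceeds the second. So all bits $r_{ab}$ of $a$
are $1$ if $a$ is active, and all are $0$ if its flag is $0$. Moreover,
$r_{ab}$ can be flipped only while $p_{ab}=1$. At that moment the flag of $b$
is $0$, and so $r_{ba}=0$. Hence $r_{ab}$ and $r_{ba}$ are never both $1$ in a
reachable solution, which gives (i).

For (ii), start from $s_\sigma$ and take the triples of the new value, in
order and one at a time, through $000,100,110,111,011$. This is feasible
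because the conflicting values have flag $0$ and all other bits $p$ are $0$.
By symmetry the resulting solution can also be reached from $s_\tau$.
\end{proof}

The pattern \Switch{} only breaks an equality temporarily, and the preceding
arguments do not apply to it. We use it to imitate the weight threshold of
Section~\ref{sec:weighted}.

\begin{lemma}\label{lem:switch}
It is PSPACE-hard to decide whether two solutions of a \Switch-network are
connected.
\end{lemma}

\begin{proof}
Take a conflict system and the graph $G$ of Section~\ref{sec:graph}. Let the
set $C$ of checkpoints consist of all heavy vertices in $R$, and of the vertex
$z_{s+4}\in L$ of each segment of a right variable. Call a vertex of $R$
\emph{strict} if it is a checkpoint or is adjacent to one. Strict vertices
have degree two, and no vertex of $R$ is adjacent to two checkpoints.

A solution of the network describes an edge set $S$ of $G$ and a set of
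\emph{paid} vertices of $R$. Each checkpoint in $L$ has one bit, whose two
literals represent its two edges. So exactly one of these edges is in $S$.
Every other edge has its own bit. Each $v\in R$ has a bit $p_v$, which is $1$
if $v$ is paid, and there is one further bit $c$. The constraints are as
follows.
\begin{itemize}
\item Each vertex of $L-C$ has at most one edge in $S$.
\item Each strict vertex is paid or has exactly one edge in $S$.
\item Each other vertex of $R$ is paid or has at least one edge in $S$.
\item $\sum_{v\in R\cap C}p_v+(1-c)\le1$ and $\sum_{v\in R-C}p_v+c\le2$.
\end{itemize}
The condition at a strict vertex $v$ is $\Switch(p_v,\ell,\neg\ell')$, where
$\ell$ and $\ell'$ are the literals of its edges, and $\ell$ belongs to the
edge to a checkpoint in $L$ if there is one. All other conditions are counting
constraints. So this is a \Switch-network. The last item implies that at most
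two vertices are paid, and at most one of them is a checkpoint. Let $s_\sigma$
be the solution with $S=M_\sigma$, no paid vertex, and $c=0$.

Suppose that $\sigma$ and $\tau$ are adjacent, and follow the tour of
Lemma~\ref{lem:tour}. For a left variable, keep $y$ paid during the tour. To
slide at $w$, pay $w$, remove and add an edge, and stop paying $w$. If $w$ is
a checkpoint, raise $c$ before doing this and lower it afterwards. For a right
variable, pay $x_1$ before removing $yx_1$. To move the hole from $x_i$ to
$x_{i+1}$, pay $x_{i+1}$, replace the edge at $w_i$, and stop paying $x_i$.
The replacement is one flip if $w_i$ is a checkpoint, and a removal followed
by an addition otherwise. No $x_i$ is a checkpoint, so these payments are
allowed. Finally add $x_ry$ and stop paying $x_r$. Thus $s_\sigma$ and
$s_\tau$ are connected.

Conversely, let $\sigma$ and $\tau$ be any assignments, and consider a
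sequence of flips from $s_\sigma$ to $s_\tau$. Call a solution \emph{quiet} if
no checkpoint is paid. In a quiet solution, the edges of $S$ at the
checkpoints form a state $K$. Add to $K$ one edge of $S$ at each unpaid vertex
of $R$ that $K$ does not cover. Vertices of $L$ have at most one edge in $S$,
so we obtain a matching. Its holes in $R$ are the paid vertices not covered by
$K$. If there is at most one of these, the matching is an extension of $K$.

Consider two consecutive quiet solutions whose states $K$ and $K'$ differ.
Suppose first that they are adjacent. An edge at a strict vertex can change
only while that vertex is paid. So the flipped bit belongs to a checkpoint
$z\in L$ and replaces $zx$ by $zx'$, say, where $x$ and $x'$ are both paid. No
other vertex is paid, and $K$ covers $x$ but not $x'$. Hence $K$ has an
extension with hole $x'$, and the states are related by a step.

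Otherwise, one checkpoint $z\in R$ is paid in all solutions between the two.
During this period at most one other vertex is paid, and it is not a
checkpoint. So the bits of the checkpoints in $L$ do not change, nor do the
edges at the other checkpoints in $R$. Thus $K$ and $K'$ differ only at $z$.
Both quiet solutions have at most one paid vertex, so $K$ and $K'$ have
extensions. By Lemma~\ref{lem:twin} they are related by a step.

Lemma~\ref{lem:confine} now shows that $\sigma$ and $\tau$ are connected.
\end{proof}

\subsection{Reconfiguring Locally Constrained Subgraphs}

\thmdichotomy*

\begin{proof}
By Section~\ref{sec:notation}, the hypothesis says that every member of
$\Gamma$ is stepwise. Degree bounds are stepwise as well, so in this case
Lemma~\ref{lem:algorithm} applies. Otherwise some member of $\Gamma$ has a
pattern $T$ as a restriction, by Lemma~\ref{lem:patterns}. Connectivity in
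$T$-networks is PSPACE-hard by Lemma~\ref{lem:three} or
Lemma~\ref{lem:switch}, and it reduces to \conn{} by Lemma~\ref{lem:network}.
\end{proof}

By Lemma~\ref{lem:patterns}, the side on which $\Gamma$ falls can be decided
in polynomial time from the lists of members of its constraints.
Algorithm~\ref{alg:main} does not need $\Gamma$ to be finite, since it uses
only membership tests. The hardness part of Theorem~\ref{thm:dichotomy}
remains valid if a size bound as in~\cite{Mue} is added to the input, because
that bound can be made vacuous. We make no such claim for the algorithmic
part.

\end{document}
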